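\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ko}{\mathcal{K}_o^n}
\newcommand{\Kc}{\mathcal{K}_c^n}
\newcommand{\F}{\mathcal{F}}
\newcommand{\nsum}{\widetilde{\#}_p}
\newcommand{\nL}{\widetilde{\Lambda}_c^p}
\newcommand{\pos}{\operatorname{pos}}

\begin{document}

\title{A direct classification of $L_p$-Blaschke valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Yuan and Leng classified the continuous, linearly intertwining, normalized
symmetric $L_p$-Blaschke valuations for $p>1$ not an even integer. We give a
short proof of their classification, based on one identity for hyperplane cuts
and a Riemann sum. It uses no earlier classification of valuations, no extension
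to lower dimensional bodies and no inversion of the $L_p$-cosine transform. As a
result, it applies to every $p>1$, even integers included.
\end{abstract}

\subjclass[2020]{52B45, 52A20}
\keywords{$L_p$-Blaschke valuation, $L_p$-curvature image, $L_p$-surface area
measure}

\maketitle

\section{Introduction}

A map $Z$ from a family $\mathcal{Q}$ of subsets of $\R^n$ to an Abelian
semigroup is called a \emph{valuation} if
\[
Z(K\cup L)+Z(K\cap L)=ZK+ZL
\]
as soon as all four sets belong to $\mathcal{Q}$. Since Hadwiger's theorem on
intrinsic volumes \cite{Had}, many basic constructions of convex geometry have
been characterized as valuations with a prescribed symmetry; see
\cite[Chapter 6]{Sch}.

For valuations whose values are convex bodies, the theory depends on how bodies
are added. Ludwig \cite{Lud} classified the homogeneous $L_p$-Minkowski
valuations that intertwine $SL(n)$. Her results were refined in
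\cite{Hab2,Par1,Par2,LL} and extended to function-valued valuations in
\cite{Li1,Li2}. Haberl \cite{Hab1} treated Blaschke addition and characterized
the curvature image. Li, Yuan and Leng \cite{LYL} then did the same for
$L_p$-Blaschke addition. Related results on measure-valued valuations are due to
Haberl and Parapatits \cite{HP} for polytopes, and to Ib\'a\~nez-Marcos, Ludwig,
Tradacete and Villanueva \cite{ILTV} for star bodies.

The proof in \cite{LYL} applies the $L_p$-cosine transform to obtain an
$L_p$-Minkowski valuation, extends this valuation to bodies of lower dimension,
goes through Ludwig's lists, and finally inverts the transform. The last step is
impossible when $p$ is an even integer. The later classifications could take the
place of Ludwig's, but they are substantial theorems themselves, and the
extension and the inversion would still be needed. The purpose of this note is to
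give a proof that needs none of these steps.

We first fix the terminology, following \cite{LYL}. Throughout, $n\ge2$ and $p>1$.
Let $\Ko$ be the set of $n$-dimensional convex bodies in $\R^n$ containing the
origin $o$, possibly on the boundary, and let $\Kc$ consist of the
origin-symmetric ones. Both carry the Hausdorff metric. For $L\in\Kc$ with support
function $h_L$, surface area measure $S(L,\cdot)$ and volume $V(L)$, put
\[
S_p(L,\cdot)=h_L^{1-p}S(L,\cdot),\qquad \nu_L=\frac{S_p(L,\cdot)}{V(L)}.
\]
Lutwak, Yang and Zhang \cite{LYZ} solved the volume-normalized even
$L_p$-Minkowski problem:
\begin{itemize}
\item[(M)] \emph{The map $L\mapsto\nu_L$ is a bijection from $\Kc$ onto the set of
finite even Borel measures on $S^{n-1}$ that are not concentrated on a great
subsphere.}
\end{itemize}
Hence we may define the \emph{normalized $L_p$-Blaschke sum} of $L,M\in\Kc$ and
the \emph{normalized symmetric $L_p$-curvature image} of $K\in\Ko$ by
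\[
\nu_{L\nsum M}=\nu_L+\nu_M,\qquad
d\nu_{\nL K}=\tfrac12\bigl(\rho_K^{n+p}+\rho_{-K}^{n+p}\bigr)\,d\sigma .
\]
Here $\rho_K(u)=\max\{r\ge0:ru\in K\}$ and $\sigma$ is spherical Lebesgue measure.

An operator $Z:\Ko\to\Kc$ is \emph{$SL(n)$ covariant} if $Z\phi K=\phi ZK$, and
\emph{$SL(n)$ contravariant} if $Z\phi K=\phi^{-t}ZK$, for all $K\in\Ko$ and
$\phi\in SL(n)$. It is \emph{homogeneous} if there is a $q\in\R$, its degree, with
$Z(rK)=r^qZK$ for all $K\in\Ko$ and $r>0$. A homogeneous operator that is covariant
or contravariant is called \emph{linearly intertwining}.

For $p$ not an even integer, the following statements are Theorems 1.1 and 1.2 of
\cite{LYL}.

\begin{thm}\label{thm:contra}
Let $n\ge2$ and $p>1$. The continuous, homogeneous, $SL(n)$ contravariant
valuations $Z:\Ko\to\langle\Kc,\nsum\rangle$ are exactly the operators $c\nL$ with
$c>0$.
\end{thm}

\begin{thm}\label{thm:co}
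Let $p>1$. If $n\ge3$, no valuation $Z:\Ko\to\langle\Kc,\nsum\rangle$ is
continuous, homogeneous and $SL(n)$ covariant. If $n=2$, the valuations with these
properties are exactly the operators $c\psi_{\pi/2}\nL$ with $c>0$, where
$\psi_{\pi/2}$ denotes the rotation by $\pi/2$.
\end{thm}

The idea is to work with the measures $\nu_{ZK}$ themselves. In the contravariant
case, one cut of the standard simplex, together with the strict convexity of
$|\cdot|^p$, shows that these measures add up under cuts through the origin. We
then cut a polytope into thin simplices. Each is the image of the standard simplex
under a linear map that is almost of rank one, so the resulting sum is a Riemann
sum for the measure defining $\nL$. In the covariant case with $n\ge3$, the same cut
gives a contradiction at once.

Several ingredients are borrowed. Flattening a body onto a hyperplane to restrict
the degree is the method of \cite[Lemma 4.3]{LYL}, a paper modelled on
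\cite{Hab1}; we use pyramids with apex in the body in place of double pyramids.
Splitting the standard simplex into two linear images of itself is a standard tool
in \cite{Lud,HP,Li2}. Testing measures against $p$-homogeneous functions is as in
\cite{HP}. The compactness argument for the continuity of $\nL$ is a shortened form
of \cite[Lemma 3.1]{LYL}, which goes back to \cite{LYZ}. All of this is proved
below. Apart from (M), we quote only the standard facts recalled in Section 2.

Section 3 verifies the properties of $\nL$, and Section 4 contains the
classification. Section 5 records the consequence for the $L_p$-Blaschke sum
without normalization.

\section{Preliminaries}

We write $e_1,\dots,e_n$ for the standard basis, $B$ for the unit ball, square
brackets for convex hulls, and $\pos$ for positive hulls.

Let $\F$ be the space of continuous $f:\R^n\to\R$ with $f(ry)=|r|^pf(y)$ for all
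$r\in\R$ and $y\in\R^n$. For a finite signed measure $\mu$ on $S^{n-1}$ and
$f\in\F$, put $\mu(f)=\int_{S^{n-1}}f\,d\mu$. Every even continuous function on the
sphere extends to a member of $\F$, so these numbers determine $\mu$ when $\mu$ is
even. For $x\in\R^n$ define $f_x\in\F$ by
\[
f_x(y)=|x\cdot y|^p,\qquad\text{so that}\qquad f_x\circ\phi=f_{\phi^tx}
\]
for linear maps $\phi$. For $L\in\Kc$, the measure $\nu_L$ is not concentrated on a
great subsphere, and $|\cdot|^p$ is strictly convex on $\R$. Therefore
\begin{equation}\label{eq:pos}
x\mapsto\nu_L(f_x)\ \text{is strictly convex, and positive for }x\ne o.
\end{equation}

Surface area measures are weakly continuous (see \cite[Section 4.2]{Sch}), so
$L\mapsto\nu_L(f)$ is continuous on $\Kc$ for each $f\in\F$. We also need
\begin{equation}\label{eq:mink}
\nu_L(h_L^p)=n,\qquad
\nu_L(S^{n-1})\ge n\Bigl(\frac{V(B)}{V(L)}\Bigr)^{p/n}.
\end{equation}
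The first relation is the formula $\int h_L\,dS(L,\cdot)=nV(L)$. The second is the
$L_p$-Minkowski inequality \cite{Lut} for $L$ and $B$.

Finally, for $\phi\in GL(n)$ and $f\in\F$,
\begin{equation}\label{eq:trans}
\nu_{\phi L}(f)=\nu_L(f\circ\phi^{-t}).
\end{equation}
Indeed, if $L$ is a polytope with facets $F_i\subset\{y:a_i\cdot y=1\}$, then
\[
\nu_L(f)=n\sum_i f(a_i)\frac{V([o,F_i])}{V(L)}.
\]
Applying $\phi$ replaces $a_i$ by $\phi^{-t}a_i$ and preserves the volume ratios.
The general case follows by continuity. By \eqref{eq:trans},
$\nu_{cL}=c^{-p}\nu_L$ for $c>0$, and every $\phi\in GL(n)$ acts as an automorphism
of $\langle\Kc,\nsum\rangle$.

\section{Normalized symmetric $L_p$-curvature images}

Put $\lambda_K=\nu_{\nL K}$. In polar coordinates, the definition of $\nL$ reads
\begin{equation}\label{eq:lambda}
\lambda_K(f)=(n+p)\int_Kf(y)\,dy,\qquad f\in\F.
\end{equation}

\begin{thm}\label{thm:if}
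For $c>0$, the operator $c\nL:\Ko\to\langle\Kc,\nsum\rangle$ is a continuous,
$SL(n)$ contravariant valuation, homogeneous of degree $-n/p-1$.
\end{thm}

\begin{proof}
We may take $c=1$. The valuation property is clear from \eqref{eq:lambda}. If
$\det\phi>0$, a change of variables gives
\begin{equation}\label{eq:lambdatrans}
\lambda_{\phi K}(f)=(\det\phi)\,\lambda_K(f\circ\phi).
\end{equation}
By \eqref{eq:trans} and (M), this means
$\nL\phi K=(\det\phi)^{-1/p}\phi^{-t}\nL K$, which yields both contravariance and
homogeneity.

Let $K_i\to K$ in $\Ko$ and put $L_i=\nL K_i$. The $K_i$ are uniformly bounded and
the volume of $K_i\triangle K$ tends to zero, so $\nu_{L_i}(f)\to\lambda_K(f)$ for
all $f\in\F$. For large $i$, the $K_i$ contain a common ball $U$. If $x\in L_i$,
then $f_x\le h_{L_i}^p$, and \eqref{eq:mink} gives
\[
n\ge\nu_{L_i}(f_x)\ge(n+p)\int_U|x\cdot y|^p\,dy\ge b|x|^p,
\]
where $b>0$ is independent of $i$ and $x$. Thus the $L_i$ are uniformly bounded.
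The masses $\nu_{L_i}(S^{n-1})$ converge, so by \eqref{eq:mink} the volumes
$V(L_i)$ stay away from zero. By the Blaschke selection theorem, each subsequence
of $(L_i)$ has a further subsequence converging to some $L\in\Kc$. Then
$\nu_L=\lambda_K$, that is, $L=\nL K$. Hence $L_i\to\nL K$.
\end{proof}

\section{Normalized $L_p$-Blaschke valuations}

In this section $Z:\Ko\to\langle\Kc,\nsum\rangle$ is a continuous valuation,
homogeneous of degree $q$, and
\[
\mu_K=\nu_{ZK}.
\]
For every $f\in\F$, the map $K\mapsto\mu_K(f)$ is a continuous real-valued
valuation on $\Ko$.

Let $H$ be a hyperplane through $o$ that meets the interior of $K\in\Ko$. It cuts
$K$ into two bodies $K^+,K^-\in\Ko$. Their intersection is not in the domain of
$Z$, and the following lemma replaces the valuation identity.

\begin{lem}\label{lem:cut}
Choose $u\in K^-\setminus H$ and put $D=[K\cap H,u]\in\Ko$. Let $\theta_s$ be the
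linear map that fixes $H$ pointwise and sends $u$ to $su$, so that
$\det\theta_s=s$. Then, for every $f\in\F$,
\begin{equation}\label{eq:cut}
\mu_{K^+}(f)+\mu_{K^-}(f)-\mu_K(f)=\lim_{s\to0^+}\mu_{\theta_sD}(f).
\end{equation}
In particular, the limit exists and is finite.
\end{lem}

\begin{proof}
For $0<s\le1$ let $K_s=[K^+,su]$. Since $K^+\subset K_s\subset K$, we have
$K_s\cup K^-=K$. The body $K_s$ is the union of the segments $[y,su]$ with
$y\in K^+$. Such a segment meets $H$ in a single point $z\in K\cap H$, and its part
in $K^-$ is $[z,su]$. Hence $K_s\cap K^-=[K\cap H,su]=\theta_sD$, and
\[
\mu_{K_s}(f)+\mu_{K^-}(f)-\mu_K(f)=\mu_{\theta_sD}(f).
\]
It remains to note that $K_s\to K^+$ as $s\to0^+$.
\end{proof}

We shall apply the lemma to the simplex $T=[o,e_1,\dots,e_n]$. For $0<\tau<1$ let
$w=(1-\tau)e_1+\tau e_2$, and let $H$ be spanned by $w,e_3,\dots,e_n$. Let
$\phi_\tau$ be the linear map that sends $e_2$ to $w$ and fixes the other basis
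vectors. Let $\chi_\tau$ be the one that sends $e_1$ to $w$ and fixes the other
basis vectors. Then $\det\phi_\tau=\tau$ and $\det\chi_\tau=1-\tau$, and we may
take
\begin{equation}\label{eq:standard}
K=T,\qquad K^+=\phi_\tau T,\qquad u=e_2,\qquad K^-=D=\chi_\tau T.
\end{equation}
We call this the \emph{standard cut}.

\subsection{The contravariant case}

Suppose that $Z$ is $SL(n)$ contravariant. A map $\phi$ with $\det\phi>0$ is a
positive multiple of an element of $SL(n)$, so
$Z\phi K=(\det\phi)^{(q+1)/n}\phi^{-t}ZK$. With $\alpha=-p(q+1)/n$, relation
\eqref{eq:trans} turns this into
\begin{equation}\label{eq:alpha}
\mu_{\phi K}(f)=(\det\phi)^\alpha\mu_K(f\circ\phi).
\end{equation}
Put $e=e_1+\dots+e_n$.

\begin{lem}\label{lem:add}
We have $\alpha=1$. Moreover, $\mu_K=\mu_{K^+}+\mu_{K^-}$ whenever a hyperplane
through $o$ cuts $K\in\Ko$ into two bodies $K^+,K^-\in\Ko$.
\end{lem}

\begin{proof}
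Apply \eqref{eq:cut} to the standard cut with $f=f_{e_1}$. Here $\theta_s$ moves
points parallel to $e_2$, so $f_{e_1}\circ\theta_s=f_{e_1}$. Thus
\[
\mu_{\phi_\tau T}(f_{e_1})+\mu_D(f_{e_1})-\mu_T(f_{e_1})
=\lim_{s\to0^+}s^\alpha\mu_D(f_{e_1}).
\]
Since $\mu_D(f_{e_1})>0$, we get $\alpha\ge0$. If $\alpha=0$, the terms involving
$D$ cancel. As $\phi_\tau^te_1=e_1+(1-\tau)e_2$, what is left is
\[
\mu_T(f_{e_1+(1-\tau)e_2})=\mu_T(f_{e_1})\qquad\text{for all }0<\tau<1.
\]
This contradicts the strict convexity in \eqref{eq:pos}. So $\alpha>0$.

For an arbitrary cut and any $f\in\F$, the functions $f\circ\theta_s$, $0<s\le1$,
are uniformly bounded on $S^{n-1}$. Hence
$\mu_{\theta_sD}(f)=s^\alpha\mu_D(f\circ\theta_s)\to0$, and \eqref{eq:cut} gives
$\mu_K=\mu_{K^+}+\mu_{K^-}$.

Finally, $\phi_\tau^te=\chi_\tau^te=e$. The standard cut with $\tau=1/2$ therefore
gives $\mu_T(f_e)=2\cdot2^{-\alpha}\mu_T(f_e)$, and $\alpha=1$ by \eqref{eq:pos}.
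\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contra}]
In view of Theorem \ref{thm:if}, we have to show that $Z=c\nL$ for some $c>0$. Put
\[
a=\frac{\mu_T(f_e)}{\lambda_T(f_e)}>0,\qquad \delta_K=\mu_K-a\lambda_K.
\]
By Lemma \ref{lem:add}, \eqref{eq:lambda} and \eqref{eq:lambdatrans}, the signed
measures $\delta_K$ add up under cuts through $o$, and
\begin{equation}\label{eq:delta}
\delta_{\phi T}(f)=(\det\phi)\,\delta_T(f\circ\phi)\quad\text{if }\det\phi>0,
\qquad \delta_T(f_e)=0.
\end{equation}

Let $P\in\Ko$ be a polytope and $\varepsilon>0$. Dissect the facets of $P$ that do
not contain $o$ into $(n-1)$-simplices of diameter at most $\varepsilon$. Their
convex hulls with $o$ are simplices $S_1,\dots,S_m$ that dissect $P$. We claim that
\begin{equation}\label{eq:sum}
\delta_P=\delta_{S_1}+\dots+\delta_{S_m}.
\end{equation}
The hyperplanes spanned by the facets of the cones $\pos S_1,\dots,\pos S_m$ divide
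$\R^n$ into closed convex cones $C$. Cutting along these hyperplanes one at a time,
we obtain $\delta_K=\sum_C\delta_{K\cap C}$ for each $K\in\Ko$, where only the
$n$-dimensional pieces $K\cap C$ are counted. Now $S_i=P\cap\pos S_i$, and
$\pos S_i$ is a union of cones $C$. So the pieces of $S_1,\dots,S_m$ are exactly
the pieces of $P$, each occurring once. This proves \eqref{eq:sum}.

After ordering the vertices of $S_i$ suitably, we can write $S_i=\phi_iT$ with
$\det\phi_i=n!\,V(S_i)$. Put $v_i=\phi_ie_1$. The points
$\phi_ie_1,\dots,\phi_ie_n$ lie in $P$, within distance $\varepsilon$ of $v_i$.
Hence, for $y\in S^{n-1}$,
\[
|\phi_iy-(e\cdot y)v_i|
=\Bigl|\sum_{j=1}^ny_j(\phi_ie_j-v_i)\Bigr|\le n\varepsilon,
\]
and both $\phi_iy$ and $(e\cdot y)v_i$ lie in a ball that depends only on $P$. Fix
$f\in\F$, and let $\omega$ be its modulus of continuity on that ball. Since
$f((e\cdot y)v_i)=f(v_i)f_e(y)$, we have
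\[
|f\circ\phi_i-f(v_i)f_e|\le\omega(n\varepsilon)\qquad\text{on }S^{n-1}.
\]
Writing $\|\delta_T\|$ for the total variation of $\delta_T$, we conclude from
\eqref{eq:delta} and \eqref{eq:sum} that
\[
|\delta_P(f)|
=\Bigl|\sum_{i=1}^m(\det\phi_i)\,\delta_T\bigl(f\circ\phi_i-f(v_i)f_e\bigr)\Bigr|
\le n!\,V(P)\,\|\delta_T\|\,\omega(n\varepsilon).
\]
Letting $\varepsilon\to0$ gives $\delta_P(f)=0$.

Polytopes are dense in $\Ko$ and $K\mapsto\delta_K(f)$ is continuous. So
$\mu_K=a\lambda_K$ for all $K\in\Ko$, and (M) yields $ZK=a^{-1/p}\nL K$.
\end{proof}

\subsection{The covariant case}

\begin{proof}[Proof of Theorem \ref{thm:co}]
Let $n\ge3$ and suppose that $Z$ is $SL(n)$ covariant. Then
$Z\phi K=(\det\phi)^{(q-1)/n}\phi ZK$ for $\det\phi>0$. With $\beta=-p(q-1)/n$,
relation \eqref{eq:trans} gives
\[
\mu_{\phi K}(f_x)=(\det\phi)^\beta\mu_K(f_{\phi^{-1}x}).
\]
We apply \eqref{eq:cut} twice to the standard cut with $\tau=1/2$. First take
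$f=f_{e_2}$. Since $\theta_se_2=se_2$, we have
$\mu_{\theta_sD}(f_{e_2})=s^{\beta-p}\mu_D(f_{e_2})$. This has a finite limit, so
$\beta\ge p>1$ by \eqref{eq:pos}. Next take $f=f_{e_3}$. The vector $e_3$ is fixed
by $\phi_\tau$, $\chi_\tau$ and $\theta_s$, so
\[
(2\cdot2^{-\beta}-1)\,\mu_T(f_{e_3})=\lim_{s\to0^+}s^\beta\mu_D(f_{e_3})=0.
\]
By \eqref{eq:pos} again, $\beta=1$, which is a contradiction.

Now let $n=2$. For $\phi\in SL(2)$ we have
$\phi\psi_{\pi/2}=\psi_{\pi/2}\phi^{-t}$. Thus an operator $Y$ is $SL(2)$
contravariant if and only if $\psi_{\pi/2}Y$ is $SL(2)$ covariant. Composition with
$\psi_{\pi/2}$ or its inverse preserves continuity, homogeneity and, by
\eqref{eq:trans}, the valuation property. The assertion therefore follows from
Theorem \ref{thm:contra}.
\end{proof}

\section{$L_p$-Blaschke valuations}

For $p\ne n$, the \emph{$L_p$-Blaschke sum} $L\#_pM\in\Kc$ and the \emph{symmetric
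$L_p$-curvature image} $\Lambda_c^pK\in\Kc$ are defined by
\[
S_p(L\#_pM,\cdot)=S_p(L,\cdot)+S_p(M,\cdot),\qquad
S_p(\Lambda_c^pK,\cdot)=\lambda_K.
\]
The rescaling used in \cite[Section 5]{LYL} carries the classification over to
this sum, now also for even integers $p$.

\begin{thm}
Let $n\ge2$, $p>1$ and $p\ne n$. Theorems \ref{thm:contra} and \ref{thm:co} remain
true with $\#_p$ in place of $\nsum$ and $\Lambda_c^p$ in place of $\nL$.
\end{thm}

\begin{proof}
The map $NL=V(L)^{-1/p}L$ is a homeomorphism of $\Kc$, with inverse
$M\mapsto V(M)^{1/(p-n)}M$. It commutes with $SL(n)$ and satisfies
$N(cL)=c^{1-n/p}NL$ for $c>0$. Since $\nu_{NL}=S_p(L,\cdot)$, it is an isomorphism
from $\langle\Kc,\#_p\rangle$ onto $\langle\Kc,\nsum\rangle$, and
$N\Lambda_c^p=\nL$. Hence $Z$ is a continuous, homogeneous, contravariant (or
covariant) valuation for $\#_p$ if and only if $NZ$ is one for $\nsum$. Apply
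Theorems \ref{thm:contra} and \ref{thm:co} to $NZ$.
\end{proof}

\end{document}
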